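\documentclass[11pt,twoside]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\sg}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\f}{\frac}
\newcommand{\cF}{\mathcal{F}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of the relaxation limit for the Cahn-Hilliard equation with singular single-well potential and degenerate mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
Perthame and Poulain approximate the degenerate Cahn-Hilliard equation of tissue mechanics by a parabolic equation coupled to an elliptic one. They prove convergence when the relaxation and regularization parameters vanish. We give a simpler proof of this theorem. The elliptic equation says that the auxiliary unknown minimizes the energy. From this we obtain a single inequality, valid for every weak solution, which contains all the estimates. The limit is then taken on a truncation of the density. The auxiliary unknown is never differentiated in time, and no elliptic regularity is applied to the approximate solutions.
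\end{abstract}
\vskip .5cm

\noindent{\makebox[1in]\hrulefill}\newline
2010 \textit{Mathematics Subject Classification.} 35B25; 35K65; 35Q92; 92C10
\newline\textit{Keywords and phrases.} Degenerate Cahn-Hilliard equation; Relaxation limit; Entropy; Moreau envelope

\section{Introduction}

The volume fraction $n$ of a cell population in a tissue is often described by the degenerate Cahn-Hilliard (DCH) equation. In a smooth bounded domain $\Omega\subset\R^d$, $d\ge1$, with outward normal $\nu$, and for $\gamma>0$, it reads
\begin{equation}\label{eq:CH}
\p_t n=\nabla\cdot\big(b(n)\nabla(-\gamma\Delta n+\psi'(n))\big),
\qquad \p_\nu n=b(n)\,\p_\nu(-\gamma\Delta n+\psi'(n))=0\ \text{ on }\p\Omega .
\end{equation}
In order to work with second order equations only, Perthame and Poulain~\cite{PP} split $\psi=\psi_++\psi_-$ and introduce, for $\sg>0$, the relaxed system
\begin{equation}\label{eq:RDCH}
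\left\{\begin{aligned}
\p_t n&=\nabla\cdot\big(b(n)\nabla(\vp+\psi_+'(n))\big),\\
\vp&=-\gamma\Delta w+\psi_-'(w),\qquad w:=n-\tfrac\sg\gamma\vp,
\end{aligned}\right.
\end{equation}
with $\p_\nu w=b(n)\,\p_\nu(\vp+\psi_+'(n))=0$ on $\p\Omega$. Their main result \cite[Theorem~6]{PP} concerns a nondegenerate regularization of~\eqref{eq:RDCH}, with parameter $\e$. It states that its solutions converge to a weak solution of~\eqref{eq:CH} as $\sg,\e\to0$. The aim of this paper is a simpler proof of that result.

\medskip
We keep the assumptions of~\cite{PP}. The mobility satisfies
\begin{equation}\label{as:b}
b\in C^1([0,1]),\qquad b(0)=b(1)=0,\qquad b>0\ \text{ in }(0,1).
\end{equation}
The part $\psi_+\in C^2([0,1))$ of the potential is convex, with $\psi_+'(1)=\infty$. The part $\psi_-\in C^2(\R)$ is concave on $[0,1]$, and
\begin{equation}\label{as:psi}
\psi_-,\ \psi_-',\ \psi_-''\ \text{ are bounded},\qquad \f\sg\gamma\|\psi_-''\|_\infty<1 .
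\end{equation}
The degeneracy compensates the singularity: $b\psi''\in C([0,1])$, or equivalently
\begin{equation}\label{as:a}
a:=b\,\psi_+''\in C([0,1]).
\end{equation}
The initial data is such that
\begin{equation}\label{as:init}
n^0\in H^1(\Omega),\qquad 0\le n^0<1\ \text{ a.e.},\qquad \Phi[n^0]<\infty .
\end{equation}
Here $\Phi$ is the entropy. Together with the energy of~\eqref{eq:RDCH}, it is given by
\[
\Phi[n]=\int_\Omega\phi(n),\qquad
\mathcal E_\sg[n]=\int_\Omega\Big[\psi_+(n)+\f{\sg}{2\gamma}\vp^2+\f\gamma2|\nabla w|^2+\psi_-(w)\Big],
\]
where $\phi''=1/b$ and $\phi(\frac12)=\phi'(\frac12)=0$. We extend $\phi$ to a continuous map $[0,1]\to[0,\infty]$. Finite energy, also assumed in~\cite{PP}, will not be needed as a separate hypothesis.

\medskip
The entropy $\Phi$ goes back to the work of Bernis and Friedman on thin films~\cite{BF}. Elliott and Garcke~\cite{EG} used it to build weak solutions of~\eqref{eq:CH}, and Agosti \textit{et al.}~\cite{Ag} treated single-well potentials. A numerical scheme for~\eqref{eq:RDCH} is analyzed in~\cite{BP}.

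The proof in~\cite{PP} adapts the method of~\cite{EG}. An energy identity is derived by differentiating $w$ in time. An entropy identity is derived next, and its concave term is controlled by the energy. Elliptic regularity then bounds $w$ in $H^2$, which makes the gradients compact. The bounds $0\le n\le1$ come from the measure of level sets, and the flux is expanded and treated term by term. Elbar, Perthame and Poulain~\cite{EPP}, for a Keller-Segel model, and Cavaterra \textit{et al.}~\cite{CFGP}, for a tumor model with nutrient, also rely on separate energy and entropy estimates and on a uniform $H^2$ bound. For another relaxation, Conti \textit{et al.}~\cite{Conti} avoid the entropy when $b\psi_+''$ is a positive constant. This is not the case here, since $a(0)=0$.

\medskip
Our proof rests on three observations.
\begin{itemize}
\item The equation for $w$ is the optimality condition of the energy at fixed $n$. Freezing $w$ can only increase the energy, so no time derivative of $w$ is required. Energy and entropy are estimated at once, with one test function.
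\item Testing the equation for $w$ with $\vp$ turns the entropy dissipation into $\vp^2$, up to a bounded error, so there is no concave term to absorb. The same equation shows that the gradients form a Cauchy sequence.
\item The regularized coefficients are fixed continuous functions of a truncated density $m\in[0,1]$, and the entropy forces $n-m\to0$. This gives both the bounds on the limit and the limit of the flux.
\end{itemize}
The tools behind them are classical. Penalized energies in two unknowns appear in~\cite{Rohde,DSF}, and minimizing in one unknown produces a Moreau envelope~\cite{Moreau}. Chain rules are obtained from difference quotients in~\cite{AL}. The quadratic growth of the regularized entropy is used in~\cite{EG}, and the chemical potential is kept whole in one of the weak formulations of~\cite{EPP}. Our contribution is to combine them so that the intermediate steps listed above disappear.

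Section~\ref{sec:reg} recalls the regularized problem and proves the a priori estimate. The convergence theorem is stated and proved in Section~\ref{sec:cvg}. Section~\ref{sec:ex}, which is not part of the proof, shows that a restriction on the sequence of parameters, implicit in~\cite{PP}, cannot be dropped.

\section{The regularized problem}\label{sec:reg}

We fix $T>0$, set $\Omega_T=\Omega\times(0,T)$ and write $\|\cdot\|$ for the norm of $L^2(\Omega_T)$. We use the Lions-Aubin lemma~\cite{Lions} in its basic form: the space
\[
W=\big\{n\in L^2(0,T;H^1(\Omega)):\ \p_tn\in L^2(0,T;H^1(\Omega)')\big\}
\]
embeds compactly in $L^2(\Omega_T)$. It also embeds continuously in $C([0,T];L^2(\Omega))$.

\subsection{Regularization by truncation}

For $0<\e<\frac12$, let $\theta_\e(r)=\min(\max(r,\e),1-\e)$. The regularized mobility, potential and entropy of~\cite{PP} are defined on $\R$ by
\[
B_\e=b\circ\theta_\e,\qquad \psi_{+,\e}''=\psi_+''\circ\theta_\e,\qquad \phi_\e''=1/B_\e,\qquad \Phi_\e[n]=\int_\Omega\phi_\e(n).
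\]
We normalize $\psi_{+,\e}$ and $\phi_\e$ so that they vanish at $\frac12$ with their first derivatives. This does not affect the equations. From $0\le\psi_{+,\e}''\le\|a\|_\infty\phi_\e''$ we get
\begin{equation}\label{eq:comp}
0\le\psi_{+,\e}\le\|a\|_\infty\,\phi_\e .
\end{equation}
For $r\in\R$ and $m=\theta_\e(r)$, Taylor's formula is exact and its first order term is nonnegative:
\begin{equation}\label{eq:taylor}
\phi_\e(r)=\phi(m)+\phi'(m)(r-m)+\f{(r-m)^2}{2b(m)}\ \ge\ \phi(m)+\f{(r-m)^2}{2\big(b(\e)+b(1-\e)\big)} .
\end{equation}

Given $(n,\vp)\in W\times L^2(0,T;H^1(\Omega))$, we set $w=n-\frac\sg\gamma\vp$, $m=\theta_\e(n)$ and
\[
\mu=\vp+\psi_{+,\e}'(n),\qquad J=-B_\e(n)\nabla\mu=-b(m)\nabla\vp-a(m)\nabla n .
\]
The pair $(n,\vp)$ is a \emph{weak solution} of the regularized problem if $n(0)=n^0$ and, for almost every $t$ and all $\chi\in H^1(\Omega)$,
\begin{align}
\langle\p_tn,\chi\rangle&=\int_\Omega J\cdot\nabla\chi,\label{eq:par}\\
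\gamma\int_\Omega\nabla w\cdot\nabla\chi&=\int_\Omega\big(\vp-\psi_-'(w)\big)\chi.\label{eq:ell}
\end{align}
The solutions considered in~\cite{PP} belong to this class. We use nothing about their construction or their further regularity.

\subsection{Energy, entropy and the a priori estimate}

\begin{proposition}[A priori estimate]\label{prop:est}
Every weak solution satisfies, for almost every $\tau\in(0,T)$,
\begin{equation}\label{eq:est}
\int_\Omega\Big[\phi_\e(n)+\f\gamma2|\nabla w|^2\Big](\tau)
+\int_{\Omega_\tau}\Big[\f{|J|^2}{b(m)}+\f{\vp^2}{2\gamma}+\f\sg\gamma|\nabla\vp|^2\Big]
\le C\big(1+\Phi_\e[n^0]\big),
\end{equation}
with $C$ independent of $\sg$, $\e$, $\tau$ and of the solution.
\end{proposition}

\begin{proof}
Let $g=\psi_{+,\e}+\phi_\e$. For $u\in L^2(\Omega)$ and $v\in H^1(\Omega)$, define
\[
\cF(u,v)=\int_\Omega\Big[g(u)+\f{\gamma}{2\sg}(u-v)^2+\f\gamma2|\nabla v|^2+\psi_-(v)\Big].
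\]
The sum of the regularized energy and entropy is $F(t):=\cF(n(t),w(t))$, and $F\in L^1(0,T)$.

\medskip\noindent\textit{Step 1. Freezing $w$.}
The map $v\mapsto\cF(n(t),v)$ is convex by~\eqref{as:psi}. Since $\frac\gamma\sg(n-w)=\vp$, equation~\eqref{eq:ell} says that its derivative vanishes at $w(t)$. Hence, for almost every $t$,
\begin{equation}\label{eq:min}
F(t)\le\cF(n(t),v)\qquad\text{for all }v\in H^1(\Omega).
\end{equation}
Put $\xi=\vp+g'(n)\in L^2(0,T;H^1(\Omega))$ and $\delta_hn(t)=n(t+h)-n(t)$ for $h>0$. We apply~\eqref{eq:min} at time $t+h$ with $v=w(t)$, and expand $\cF$ in its first argument. With $L=\|g''\|_\infty+\gamma/\sg$,
\[
F(t+h)\le\cF(n(t+h),w(t))\le F(t)+\int_\Omega\big(\xi(t)+L\,\delta_hn(t)\big)\,\delta_hn(t).
\]
Dividing by $h$ and integrating over $(0,\tau)$ gives
\[
\f1h\int_\tau^{\tau+h}F\ \le\ \f1h\int_0^hF+\int_0^\tau\Big\langle\f{\delta_hn}{h},\ \xi+L\,\delta_hn\Big\rangle .
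\]
As $h\to0$, we have $\delta_hn/h\to\p_tn$ in $L^2(0,\tau;H^1(\Omega)')$ and $\delta_hn\to0$ in $L^2(0,\tau;H^1(\Omega))$. Moreover, by~\eqref{eq:min}, $F(t)\le\cF(n(t),n^0)$, which tends to $\cF(n^0,n^0)$ as $t\to0$. Using~\eqref{eq:par}, we find at every Lebesgue point $\tau$ of $F$
\begin{equation}\label{eq:chain}
F(\tau)\le\cF(n^0,n^0)+\int_{\Omega_\tau}J\cdot\nabla\xi .
\end{equation}
So far we have only used that $g\in C^2(\R)$ with $g''$ bounded.

\medskip\noindent\textit{Step 2. Dissipation.}
Since $J=-b(m)\nabla\mu$, $\nabla\xi=\nabla\mu+\nabla n/b(m)$ and $\psi_{+,\e}''\ge0$,
\[
-J\cdot\nabla\xi=\f{|J|^2}{b(m)}+\nabla\mu\cdot\nabla n\ \ge\ \f{|J|^2}{b(m)}+\nabla\vp\cdot\nabla n .
\]
We write $n=w+\frac\sg\gamma\vp$ and take $\chi=\vp$ in~\eqref{eq:ell}:
\[
\int_\Omega\nabla\vp\cdot\nabla n
=\int_\Omega\Big[\f\sg\gamma|\nabla\vp|^2+\f{\vp^2-\psi_-'(w)\vp}{\gamma}\Big]
\ge\int_\Omega\Big[\f\sg\gamma|\nabla\vp|^2+\f{\vp^2-\|\psi_-'\|_\infty^2}{2\gamma}\Big].
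\]
Insert both inequalities in~\eqref{eq:chain}. Since $\psi_-$ is bounded, $n^0\in H^1(\Omega)$, and $\phi_\e\le g\le(1+\|a\|_\infty)\phi_\e$ by~\eqref{eq:comp}, we obtain~\eqref{eq:est}.
\end{proof}

\subsection{Entropy of the initial data}

The right-hand side of~\eqref{eq:est} contains $\Phi_\e[n^0]$. So do the a priori bounds of~\cite{PP}, where finite initial entropy is used to mean that this quantity stays bounded. We can deduce this from~\eqref{as:init}.

\begin{proposition}[Initial entropy]\label{prop:init}
If $b$ is monotone near $0$ and near $1$, then $\Phi_\e[n^0]\le\Phi[n^0]$ for all small $\e$. For any $b$, we have $\liminf_{\e\to0}\Phi_\e[n^0]\le\Phi[n^0]$.
\end{proposition}

\begin{proof}
In the monotone case $B_\e\ge b$, and so $\phi_\e\le\phi$, on $[0,1]$. In general, the identity in~\eqref{eq:taylor} and the convexity of $\phi$ give, for $r\in[0,1]$,
\[
\phi_\e(r)\le\phi(r)+\e\rho_\e(r),\qquad \rho_\e(r):=\f{|r-\theta_\e(r)|}{b(\theta_\e(r))},
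\]
because $|r-\theta_\e(r)|\le\e$. Taylor's formula with integral remainder reads $\int_0^{1/2}\rho_\e(r)\,d\e=\phi(r)$. Thus $\e\mapsto\int_\Omega\rho_\e(n^0)$ is integrable on $(0,\frac12)$, which forces $\liminf_{\e\to0}\e\int_\Omega\rho_\e(n^0)=0$.
\end{proof}

\section{Convergence as \texorpdfstring{$\sg,\e\to0$}{the parameters vanish}}\label{sec:cvg}

\begin{theorem}[Relaxation limit, {\cite[Theorem~6]{PP}}]\label{th:main}
Under the assumptions of the introduction, let $(n_{\sg,\e},\vp_{\sg,\e})$ be weak solutions of the regularized problem. One can extract a sequence $(\sg,\e)\to(0,0)$ along which
\begin{align}
\vp_{\sg,\e}&\rightharpoonup-\gamma\Delta n+\psi_-'(n)&&\text{weakly in }L^2(\Omega_T),\label{cv:phi}\\
n_{\sg,\e}\to n,\quad n_{\sg,\e}-\tfrac\sg\gamma\vp_{\sg,\e}&\to n&&\text{strongly in }L^2(0,T;H^1(\Omega)),\label{cv:n}\\
\p_tn_{\sg,\e}&\rightharpoonup\p_tn&&\text{weakly in }L^2(0,T;H^1(\Omega)').\label{cv:dt}
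\end{align}
The limit satisfies $0\le n\le1$, and $n<1$ a.e.\ if $\phi(1)=\infty$. It is a weak solution of~\eqref{eq:CH} with $n(0)=n^0$.

More precisely, the extraction can be made from any sequence $(\sg,\e)\to(0,0)$ along which $\Phi_\e[n^0]$ is bounded. In particular, it can be made from every sequence if $b$ is monotone near $0$ and near $1$.
\end{theorem}

Weak solutions of~\eqref{eq:CH} are understood as in~\cite{PP}. That is, $n\in L^2(0,T;H^2(\Omega))$ with $\p_\nu n=0$, and there is $J\in L^2(\Omega_T;\R^d)$ such that
\begin{equation}\label{eq:weak}
\int_0^T\!\langle\p_tn,\chi\rangle=\int_{\Omega_T}\!J\cdot\nabla\chi
=-\int_{\Omega_T}\!\Big[\gamma\Delta n\,\big(b'(n)\nabla n\cdot\nabla\chi+b(n)\Delta\chi\big)+(b\psi'')(n)\nabla n\cdot\nabla\chi\Big]
\end{equation}
for all $\chi\in L^2(0,T;H^2(\Omega))\cap L^\infty(\Omega_T)$ with $\p_\nu\chi=0$. For global solutions, a diagonal extraction gives one sequence for all $T$.

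\begin{proof}
Take a sequence $(\sg_k,\e_k)\to(0,0)$ with $\Phi_{\e_k}[n^0]$ bounded. Such sequences exist by Proposition~\ref{prop:init}. We write $n_k,\vp_k,w_k,m_k,J_k$ for the corresponding functions.

\medskip\noindent\textit{Step 1. Weak limits and bounds.}
By~\eqref{eq:est} and~\eqref{eq:taylor}, the sequences $\vp_k$, $J_k$ and $\nabla w_k$ are bounded in $L^2(\Omega_T)$, and
\begin{equation}\label{eq:close}
\|n_k-m_k\|^2\le C\big(b(\e_k)+b(1-\e_k)\big)\to0,\qquad
\|n_k-w_k\|^2_{L^2(0,T;H^1(\Omega))}\le C\sg_k\to0 .
\end{equation}
Since $0\le m_k\le1$, these bounds and~\eqref{eq:par} show that $n_k$ is bounded in $W$. By the Lions-Aubin lemma and~\eqref{eq:close}, along a subsequence,
\[
n_k\rightharpoonup n\ \text{ in }W,\qquad
n_k,\,w_k,\,m_k\to n\ \text{ in }L^2(\Omega_T)\text{ and a.e.},\qquad
\vp_k\rightharpoonup\vp,\ \ J_k\rightharpoonup J\ \text{ in }L^2(\Omega_T).
\]
This gives~\eqref{cv:dt}, the condition $n(0)=n^0$ and the first equality in~\eqref{eq:weak}. As a limit of $m_k$, the function $n$ takes values in $[0,1]$. By~\eqref{eq:est} and~\eqref{eq:taylor}, $\int_{\Omega_T}\phi(m_k)\le C$. Fatou's lemma yields $\int_{\Omega_T}\phi(n)\le C$, so $n<1$ a.e.\ when $\phi(1)=\infty$.

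\medskip\noindent\textit{Step 2. Strong convergence.}
We subtract the equations~\eqref{eq:ell} for two indices $k,l$ and take $\chi=w_k-w_l$. Their right-hand sides are bounded in $L^2(\Omega_T)$, so
\[
\gamma\|\nabla(w_k-w_l)\|^2\le C\|w_k-w_l\|\to0 .
\]
With~\eqref{eq:close}, this proves~\eqref{cv:n}. The limit of~\eqref{eq:ell} is the weak form of
\begin{equation}\label{eq:neu}
\vp=-\gamma\Delta n+\psi_-'(n),\qquad\p_\nu n=0,
\end{equation}
which proves~\eqref{cv:phi}. Finally, $|\nabla m_k|\le|\nabla n_k|$. Hence $\nabla m_k\rightharpoonup\nabla n$ and $\limsup\|\nabla m_k\|\le\|\nabla n\|$, and therefore $\nabla m_k\to\nabla n$ strongly in $L^2(\Omega_T)$.

\medskip\noindent\textit{Step 3. Limiting equation.}
By the product rule,
\[
J_k=-\nabla\big(b(m_k)\vp_k\big)+\vp_k\,b'(m_k)\nabla m_k-a(m_k)\nabla n_k .
\]
The functions $b$, $b'$ and $a$ are continuous on $[0,1]$. By Step~2 and dominated convergence, $b(m_k)$, $b'(m_k)\nabla m_k$ and $a(m_k)\nabla n_k$ converge strongly in $L^2(\Omega_T)$. Since $\vp_k$ converges weakly, the identity passes to the limit in the sense of distributions. Substituting~\eqref{eq:neu}, we arrive at
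\begin{equation}\label{eq:flux}
J=\gamma\nabla\big(b(n)\Delta n\big)-\gamma\Delta n\,b'(n)\nabla n-(b\psi'')(n)\nabla n .
\end{equation}

It remains to multiply~\eqref{eq:flux} by $\nabla\chi$, with $\chi$ as in~\eqref{eq:weak}, and to integrate by parts. Two classical facts justify this. A weak solution $v\in H^1(\Omega)$ of the homogeneous Neumann problem with $\Delta v\in L^2(\Omega)$ satisfies $\|v\|_{H^2}\le C(\|\Delta v\|_{L^2}+\|v\|_{L^2})$, see~\cite{Gr}. Every $v\in H^2(\Omega)\cap L^\infty(\Omega)$ satisfies the Gagliardo-Nirenberg inequality $\|\nabla v\|_{L^4}^2\le C\|v\|_{L^\infty}\|v\|_{H^2}$, see~\cite{Ni}. Thus $n\in L^2(0,T;H^2(\Omega))$ and $\nabla n,\nabla\chi\in L^4(\Omega_T)$, so all the terms of~\eqref{eq:weak} are integrable. By~\eqref{eq:flux}, $u=b(n)\Delta n$ belongs to $L^2(\Omega)\cap W^{1,4/3}(\Omega)$ for almost every $t$. Green's formula $\int_\Omega\nabla u\cdot\nabla\chi=-\int_\Omega u\,\Delta\chi$ extends to this space by density of $C^\infty(\overline\Omega)$. This gives the second equality in~\eqref{eq:weak}.
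\end{proof}

\section{An example with oscillating mobility}\label{sec:ex}

For mobilities such as $b(n)=n(1-n)^2$, Theorem~\ref{th:main} applies to every sequence of parameters. When $b$ oscillates near an endpoint, the sequence has to be selected, as in Proposition~\ref{prop:init}. The following example shows that no proof can avoid this.

\begin{proposition}[Failure along a prescribed sequence]
There are data satisfying the assumptions of the introduction, and a sequence $(\sg_k,\e_k)\to(0,0)$, such that no subsequence of weak solutions satisfies~\eqref{cv:phi}--\eqref{cv:n}.
\end{proposition}

\begin{proof}
\textit{Step 1. The data.} Take $\Omega=(0,1)$, $\gamma=1$, $\psi_-=0$ and
\[
b(r)=(1-r)\big(r^{3/2}\sin^2(\ln r)+r^4\big),\qquad\psi_+''(r)=\f{(2r-1)_+}{b(r)},\qquad n^0(x)=\f{x(2-x)}4 .
\]
On $(0,\frac12)$, the inequality $A+B\ge A^{9/20}B^{11/20}$ gives $2b(r)\ge r^{23/8}|\sin(\ln r)|^{9/10}$. As $\frac x4\le n^0\le\frac14$, we get $\Phi[n^0]\le4\int_0^{1/2}\phi=2\int_0^{1/2}r^2\,dr/b(r)<\infty$. On the other hand, for $\e_k=e^{-k\pi}$ we have $b(\e_k)\le\e_k^4$ and $n^0\le\e_k/2$ on $(0,\e_k)$. The identity in~\eqref{eq:taylor} gives $\Phi_{\e_k}[n^0]\ge1/(8\e_k)\to\infty$. We choose $\sg_k=K_k^{-2}$, where $K_k\ge k$ bounds both $\psi_{+,\e_k}''$ and $1/B_{\e_k}$. Assume that~\eqref{cv:phi}--\eqref{cv:n} hold along a subsequence.

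\medskip\noindent\textit{Step 2. The limit is positive.}
Inequality~\eqref{eq:chain} with $g=\psi_{+,\e_k}$ gives, for almost every $\tau$,
\[
\int_\Omega|\p_xw_k(\tau)|^2\le\int_\Omega|\p_xn^0|^2=\f1{12},\qquad\text{and}\qquad\|\p_x\mu_k\|\le K_k .
\]
Taking $\chi=1$ in~\eqref{eq:par}--\eqref{eq:ell} shows that $w_k$ has mean $\frac16$. Now $v(y)-\int_\Omega v=\int_\Omega G_y\,\p_xv$, where $G_y(x)=x-\mathbf 1_{x>y}$ and $\int_\Omega G_y^2=\frac13(y^3+(1-y)^3)\le\frac13$. By the Cauchy-Schwarz inequality, $0\le w_k\le\frac13$, and likewise for $n$. If $n(\tau)$ vanished somewhere, there would be equality, and $\p_xn(\tau)$ would be a nonzero multiple of $x$ or of $x-1$. This contradicts the Neumann condition, which passes to the limit in~\eqref{eq:ell}. So $n(\tau)>0$ on $[0,1]$ for almost every $\tau$. After a further extraction, $n_k(\tau)\to n(\tau)$ uniformly for almost every $\tau$, and then $\Phi_{\e_k}[n_k(\tau)]$ is bounded.

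\medskip\noindent\textit{Step 3. Contradiction.}
We apply~\eqref{eq:chain} with $g=\psi_{+,\e_k}-\phi_{\e_k}$, and then~\eqref{eq:ell} with $\chi=\mu_k$. For almost every $\tau$,
\[
\Phi_{\e_k}[n^0]-\Phi_{\e_k}[n_k(\tau)]-\f1{24}\le\int_{\Omega_\tau}\p_x\mu_k\,\p_xn_k
=\int_{\Omega_\tau}\big[\mu_k\vp_k+\sg_k\,\p_x\mu_k\,\p_x\vp_k\big].
\]
Since $w_k\le\frac13$, we have $|\mu_k-\vp_k|\le K_k(n_k-\frac12)_+\le K_k\sg_k|\vp_k|\le|\vp_k|$. Also $\|\p_x\vp_k\|\le K_k(1+\|\p_xn_k\|)$. The right-hand side is therefore at most $2\|\vp_k\|^2+1+\|\p_xn_k\|$, which is bounded by assumption. This contradicts $\Phi_{\e_k}[n^0]\to\infty$.
\end{proof}

\section{Conclusion}

The convergence of the relaxed system follows from the inequality~\eqref{eq:est} and one application of the Lions-Aubin lemma. Elliptic regularity enters only at the end, on the limit, to give a meaning to the weak formulation. The proof applies to every weak solution of the regularized problem, in any dimension. It uses neither the concavity of $\psi_-$ nor the blow-up of $\psi_+'$. It also needs no convergence of $B_\e'$ to $b'$; the uniform convergence invoked in~\cite{PP} fails when $b'(0)\ne0$. The existence results and the long-time analysis of~\cite{PP} are separate statements, which we have neither used nor revisited.

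\end{document}
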